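\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[a4paper,margin=2.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathscr{B}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\jap}[1]{\langle{#1}\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ket}[1]{\lvert{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}\rvert}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\DeclareMathOperator{\re}{Re}
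\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\rt}{curl}

\title{A short proof of the threshold resolvent expansions for 3D magnetic Schr\"odinger and Pauli operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf MSC 2020:} 35Q40, 35P05, 35J10

\begin{abstract}
We give a short proof of the zero energy resolvent expansions of Jensen and Kova\v{r}\'{\i}k for magnetic Schr\"odinger and Pauli operators in dimension three, with the same decay hypotheses, topologies and remainders. We replace the free resolvent by its cubic Taylor polynomial, so that the analytic Fredholm theorem applies, and bound the order of the resulting pole by using the spectral theorem on one ray. The singular coefficients are then found by comparing powers in the resolvent equation. Resonances and eigenvalues of all multiplicities are treated at once, without factorizing the perturbation and without Schur complements.
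\end{abstract}

\section{Introduction}
\label{sec-intro}

This paper contains a short, self-contained proof of the main results of Jensen and Kova\v{r}\'{\i}k \cite{JKo}, which describe the resolvents of three-dimensional magnetic Schr\"odinger and Pauli operators near zero energy.

Let $P=-i\nabla$ and consider
\begin{equation}\label{H-def}
H=(P-A)^2+V=-\Delta+W\quad\text{on $L^2(\R^3;\C^n)$},
\end{equation}
where the vector potential $A$ and the Hermitian matrix $V$ are bounded and decay like $\abs{x}^{-\beta}$. For $n=1$ this is the magnetic Schr\"odinger operator. For $n=2$ it includes the Pauli operator, whose spin term can be absorbed in $V$. For $\re\kappa>0$ put $R(\kappa)=(H+\kappa^2)^{-1}$, and let $G_j$ be the Taylor coefficients at $\kappa=0$ of the free resolvent $R_0(\kappa)$.

If $Hu=0$ has no non-trivial decaying solution, then zero is called a regular point, and $R(\kappa)=F_0+\kappa F_1+\cO(\kappa^2)$ between weighted Sobolev spaces, provided $\beta>5$. This follows from a Neumann series. The difficulty lies in the exceptional cases, where zero is a resonance, an eigenvalue, or both. For $\beta>9$ the results of \cite{JKo} in these cases can be written as the single formula
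\begin{equation}\label{intro-exp}
R(\kappa)=\kappa^{-2}P_0+\kappa^{-1}\Bigl(P_0WG_3WP_0+\sum_{j=1}^r\ket{\psi_c^j}\bra{\psi_c^j}\Bigr)+\cO(1).
\end{equation}
Here $P_0$ is the orthogonal projection onto $\ker H$, the number $r\leq n$ is the multiplicity of the resonance, and the $\psi_c^j$ are explicitly normalized resonance functions. Precise statements are given in Theorems~\ref{thm-regular} and~\ref{thm-main}.

Our proof of \eqref{intro-exp} has two steps. The first shows that an expansion $R(\kappa)=\kappa^{-2}P_0+\kappa^{-1}F+\cO(1)$ exists. The operator $T(\kappa)=I+R_0(\kappa)W$ need not be analytic at zero, but it differs by $\cO(\kappa^4)$ from a polynomial. On the ray $\arg\kappa=\pi/4$ self-adjointness gives $T(\kappa)^{-1}=\cO(\kappa^{-2})$, and this bound passes to the polynomial. The inverse of the polynomial is meromorphic, so it obeys the bound in every direction, and we can pass back to $T(\kappa)$. The second step determines $F$. We expand the identity $u=T(\kappa)^{-1}T(\kappa)u$ for solutions of $Hu=0$, and apply the result to $u=Ff$.

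Let us compare this with earlier work. For $A=0$, formula \eqref{intro-exp}, the classification of the threshold and the normalization of the resonance function are due to Jensen and Kato \cite{JK}, who invert $T(\kappa)$ by block decompositions, case by case. The scheme of Jensen and Nenciu \cite{jn} factorizes $W$ and applies a Feshbach type formula repeatedly. It is used, for instance, in \cite{es,JKo} and recently in \cite{chy}. Grushin reductions are used in \cite{aa,sw}. In these approaches one has to prove that a reduced finite-dimensional operator is invertible, expand its inverse, and substitute back. In \cite{JKo} this involves auxiliary spaces of functions with $10$ and $26$ components, the computation in \cite[Appendix]{jn1}, and a further matrix inversion for double resonances. It also needs two preliminary results going back to \cite[Lemmas~2.5 and~2.6]{JK}: a criterion for a zero energy solution to be square integrable, and the identity $\ip{Wu}{G_2Wv}=-\ip{u}{v}$ on $\ker H$. None of this is used here, and the two preliminary results come out as by-products.

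The ingredients of our argument are classical. For compactly supported or exponentially decaying perturbations the resolvent itself continues meromorphically. In that setting it is standard to obtain an expansion from the analytic Fredholm theorem, to bound its singularity by the spectral theorem, and to compare coefficients; see Rauch \cite{ra} and Dyatlov and Zworski \cite[Section~3.3]{dz}. Christiansen and Datchev \cite{cd} obtain along these lines a formula covering all cases for compactly supported perturbations in dimension two. For polynomially decaying perturbations, Murata \cite{mu} proved the existence of expansions in great generality and characterized the coefficients implicitly by operator equations. We have not compared the details of his existence proof with our first step, and we claim no priority for the idea of truncation. What we contribute is the brief route from it to the explicit formula \eqref{intro-exp} under the hypotheses of \cite{JKo}.

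Sections~\ref{set-up} and~\ref{sec-free} collect known facts on $W$ and $R_0(\kappa)$, with proofs. The two steps are carried out in Sections~\ref{sec-truncated} and~\ref{sec-main}. Section~\ref{sec-pauli} specializes to the Pauli operator, and Section~\ref{sec-general} comments on other perturbations. Appendix~\ref{appA}, which the proofs do not use, translates our statements into the notation of \cite{JKo}.

\section{The set-up}
\label{set-up}

Functions on $\R^3$ take values in $\C^n$, and $\x=(1+\abs{x}^2)^{1/2}$. As in \cite{JK,JKo}, the space $H^{k,s}$ is the completion of the Schwartz space in the norm $\norm{\x^s(1-\Delta)^{k/2}u}_{L^2}$, and $\B(k,s;k',s')$ is the space of bounded operators from $H^{k,s}$ to $H^{k',s'}$. The norm of $H^{1,s}$ is equivalent to $\norm{u}_{H^{0,s}}+\norm{\nabla u}_{H^{0,s}}$. The spaces $H^{k,s}$ and $H^{-k,-s}$ are dual with respect to the $L^2$ product $\ip{\cdot}{\cdot}$, which is linear in its second argument. Adjoints refer to this duality. An estimate in $\B(-1,s;1,-s)$ remains true when $s$ is increased.

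\begin{assumption}\label{ass}
Let $\beta>3$. The function $A\colon\R^3\to\R^3$ and the Hermitian $n\times n$ matrix function $V$ are measurable, and $\abs{A(x)}+\abs{V(x)}\lesssim\x^{-\beta}$.
\end{assumption}

This assumption is in force throughout.

\begin{rem}\label{rem-gauge}
In \cite{JKo} one starts from a divergence free $C^1$ field $B$ with $\abs{B(x)}\lesssim\x^{-\beta-1}$, and the theorems are stated in a gauge with $\abs{A(x)}\lesssim\x^{-\beta}$. They are therefore covered by Assumption~\ref{ass}. We recall from \cite[Lemma~2.2]{JKo}, see also \cite{ya}, why such a gauge exists. Put $a_\tau(x)=\int_0^\tau tB(tx)\,dt\wedge x$. Then $a_1$ is the Poincar\'e gauge and $a_\tau(x)=\tau a_1(\tau x)$, so $\rt a_\tau(x)=\tau^2B(\tau x)$. Letting $\tau\to\infty$, we find that $a_\infty$ is continuous and curl free, as a distribution, on the simply connected set $\R^3\setminus\{0\}$. Hence $a_\infty=\nabla\varphi$ there. Let $\chi$ be smooth, zero near the origin and one for $\abs{x}\geq1$. Then $A=a_1-\nabla(\chi\varphi)$ is continuous, $\rt A=B$, and $\abs{A(x)}\leq\abs{x}\int_1^\infty t\abs{B(tx)}\,dt\lesssim\abs{x}^{-\beta}$ for $\abs{x}\geq1$.
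\end{rem}

The perturbation in \eqref{H-def} is
\begin{equation*}
W=-P\cdot A-A\cdot P+\abs{A}^2+V.
\end{equation*}

\begin{lem}\label{lem-W}
We have $W=W^*\in\B(1,-\beta/2;-1,\beta/2)$, and $W$ is compact from $H^{1,-s}$ to $H^{-1,s}$ for $s<\beta/2$.
\end{lem}

\begin{proof}
Multiplication by a function bounded by $C\x^{-\beta}$ is bounded from $H^{1,-s}$ to $H^{0,s}$ for $s\leq\beta/2$, and compact for $s<\beta/2$ by Rellich's theorem. This takes care of $\abs{A}^2+V$ and of $P\cdot A$. The remaining term $A\cdot P$ is the adjoint of $P\cdot A$.
\end{proof}

We take $H$ to be the self-adjoint form sum $-\Delta+W$, with form domain $H^{1,0}$. By Weyl's theorem its essential spectrum is $[0,\infty)$. By the spectral theorem $P_0\in\B(-1,0;1,0)$, and for $-\kappa^2\notin\sigma(H)$
\begin{equation}\label{spectral}
\norm{R(\kappa)}_{\B(-1,0;1,0)}\lesssim\sup_{\lambda\in\sigma(H)}\frac{1+\abs{\lambda}}{\abs{\lambda+\kappa^2}}.
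\end{equation}

The space of zero energy solutions is
\begin{equation*}
\nul(H)=\{u\mid \text{$u\in H^{1,-s}$ for all $s>\tfrac12$, and $Hu=0$ as a distribution}\}.
\end{equation*}
Its square integrable elements form the eigenspace $\ker H$, since they satisfy $(1-\Delta)u=u-Wu\in H^{-1,0}$ and so lie in $H^{1,0}$. The multiplicity of the resonance is $r=\dim(\nul(H)/\ker H)$. Zero is a \emph{regular point} if $\nul(H)=\{0\}$. Otherwise it is an \emph{exceptional point}: of the first kind if $P_0=0$, of the second kind if $r=0$, and of the third kind if $P_0\neq0$ and $r\geq1$.

\section{Properties of the free resolvent}
\label{sec-free}

For $\re\kappa>0$ the operator $R_0(\kappa)=(-\Delta+\kappa^2)^{-1}$ and its Taylor coefficients $G_j=G_j^*$ act on each component by the kernels
\begin{equation*}
R_0(\kappa)(x,y)=\frac{e^{-\kappa\abs{x-y}}}{4\pi\abs{x-y}},\qquad
G_j(x,y)=(-1)^j\frac{\abs{x-y}^{j-1}}{4\pi j!},\quad j\geq0.
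\end{equation*}
Unless stated otherwise, $\cO(\cdot)$ refers to the limit $\kappa\to0$, uniformly in $\re\kappa>0$. The next lemma is taken from \cite[Section~2]{JK}.

\begin{lem}\label{lem-free}
We have $G_0\in\B(-1,s;1,-s')$ if $s,s'>\frac12$ and $s+s'>2$, and $G_j\in\B(-1,s;1,-s)$ if $j\geq1$ and $s>j+\frac12$. If $p\geq1$ and $s>p+\frac32$, then
\begin{equation*}
R_0(\kappa)=\sum_{j=0}^p\kappa^jG_j+\cO(\kappa^{p+1})\quad\text{in $\B(-1,s;1,-s)$}.
\end{equation*}
\end{lem}

\begin{proof}
A convolution operator $K$ commutes with derivatives, so
\begin{equation}\label{conv}
\norm{K}_{\B(-1,s;1,-s')}=\norm{(1-\Delta)K}_{\B(1,s;1,-s')}\lesssim\norm{(1-\Delta)K}_{\B(0,s;0,-s')}.
\end{equation}
The kernel $\x^{-s'}\abs{x-y}^m\jap{y}^{-s}$ is Hilbert--Schmidt if $m\geq0$ and $s,s'>m+\frac32$. The same is true if $m=-1$, $s,s'>\frac12$ and $s+s'>2$: we may assume $s<\frac32$, and then $\int\abs{x-y}^{-2}\jap{y}^{-2s}dy\lesssim\x^{1-2s}$. The claims on $G_j$ now follow from \eqref{conv}, because $\Delta G_0=-I$, $\Delta G_1=0$ and $\Delta G_j=G_{j-2}$ for $j\geq2$.

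For $p\geq-1$ let $E_p=R_0(\kappa)-\sum_{0\leq j\leq p}\kappa^jG_j$. Since $\re\kappa>0$, Taylor's formula gives $\abs{E_p(x,y)}\leq\abs{\kappa}^{p+1}\abs{x-y}^p$. For $p\geq1$ we have $(1-\Delta)E_p=E_p-\kappa^2E_{p-2}$, and \eqref{conv} gives the last claim.
\end{proof}

\section{The truncated resolvent equation}
\label{sec-truncated}

Let $1<s<\beta/2$. On $H^{1,-s}$ we consider the operators
\begin{equation*}
T(\kappa)=I+R_0(\kappa)W,\qquad T(0)=I+G_0W.
\end{equation*}
They are compact perturbations of the identity, with the following standard properties.

\begin{lem}\label{lem-T}
\textup{(1)} We have $\ker T(0)=\nul(H)$. In particular, $\nul(H)$ is finite-dimensional.

\textup{(2)} Let $\re\kappa>0$. Then $T(\kappa)$ is invertible if and only if $-\kappa^2\notin\sigma(H)$, and in that case
\begin{equation}\label{res-eq}
T(\kappa)^{-1}=I-R(\kappa)W,\qquad T(\kappa)R(\kappa)=R_0(\kappa).
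\end{equation}
\end{lem}

\begin{proof}
(1) Let $u\in H^{1,-s}$. Then $Wu\in H^{-1,\beta/2}$ with $\beta/2>\frac32$, so $G_0Wu\in H^{1,-s'}$ for all $s'>\frac12$. Moreover, $-\Delta T(0)u=Hu$. Hence $T(0)u=0$ implies $u\in\nul(H)$. Conversely, if $u\in\nul(H)$, then $T(0)u$ is harmonic and belongs to $H^{1,-1}$. A tempered harmonic function is a polynomial, and the only polynomial in $H^{1,-1}$ is zero.

(2) If $-\kappa^2\notin\sigma(H)$, then \eqref{res-eq} follows from the resolvent equations $R_0-R=R_0WR=RWR_0$. Otherwise $-\kappa^2$ is a negative eigenvalue, and $T(\kappa)u=R_0(\kappa)(H+\kappa^2)u=0$ for an eigenfunction $u$.
\end{proof}

We use the analytic Fredholm theorem \cite[Theorem~VI.14]{rs} in the following form. \emph{If $K(\kappa)$ is an entire function with values in the compact operators on a Hilbert space, and $I+K(\kappa)$ is invertible for some $\kappa$, then it is invertible outside a discrete set, and its inverse is meromorphic on $\C$.}

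\begin{prop}\label{prop-exist}
Let $\frac92<s<\beta/2$. Then $R(\kappa)$ exists for all small $\kappa$ with $\re\kappa>0$, and there is $F=F^*\in\B(-1,s;1,-s)$ such that
\begin{equation}\label{exist}
R(\kappa)=\kappa^{-2}P_0+\kappa^{-1}F+\cO(1)\quad\text{in $\B(-1,s;1,-s)$}.
\end{equation}
\end{prop}

\begin{proof}
Let $X(\kappa)$ and $Y(\kappa)$ be bounded operators, with $X(\kappa)$ invertible. As $\kappa\to0$ in any given set,
\begin{equation}\label{neumann}
X^{-1}=\cO(\kappa^{-2})\ \text{ and }\ Y-X=\cO(\kappa^4)\quad\Longrightarrow\quad Y^{-1}=X^{-1}+\cO(1).
\end{equation}
Indeed, $Y=X(I+\cO(\kappa^2))$ is invertible for small $\kappa$, with inverse $(I+\cO(\kappa^2))X^{-1}$. We apply this twice to $T(\kappa)$ and the polynomial
\begin{equation*}
\widetilde T(\kappa)=I+(G_0+\kappa G_1+\kappa^2G_2+\kappa^3G_3)W,\quad\kappa\in\C,
\end{equation*}
which differ by $\cO(\kappa^4)$ according to Lemma~\ref{lem-free}.

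On the ray $\arg\kappa=\pi/4$ we have $\kappa^2=i\abs{\kappa}^2$, so $T(\kappa)^{-1}=\cO(\kappa^{-2})$ there, by \eqref{spectral} and \eqref{res-eq}. By \eqref{neumann}, $\widetilde T(\kappa)^{-1}$ exists and is $\cO(\kappa^{-2})$ for small $\kappa$ on this ray. The analytic Fredholm theorem shows that $\widetilde T(\kappa)^{-1}$ is meromorphic, and the bound on the ray shows that its pole at zero has order at most two. We can therefore apply \eqref{neumann} with $X=\widetilde T$ and $Y=T$ in the whole half-plane $\re\kappa>0$. Thus $T(\kappa)$ is invertible for small $\kappa$, and by Lemmas~\ref{lem-T}(2) and~\ref{lem-free}
\begin{equation*}
R(\kappa)=\bigl(\widetilde T(\kappa)^{-1}+\cO(1)\bigr)\bigl(G_0+\kappa G_1+\cO(\kappa^2)\bigr)=\kappa^{-2}F'+\kappa^{-1}F+\cO(1)
\end{equation*}
for some $F',F\in\B(-1,s;1,-s)$. By the spectral theorem $\kappa^2R(\kappa)\to P_0$ strongly in $L^2$ along the ray. Hence $F'=P_0$ on the dense subspace $H^{0,s}$, and so on $H^{-1,s}$. Finally, $F=F^*$ because $R(\kappa)=R(\kappa)^*$ for $\kappa>0$.
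\end{proof}

\section{Main results}
\label{sec-main}

The regular case is \cite[Theorem~5.1]{JKo}. The argument of \cite{JK} applies to it unchanged.

\begin{thm}\label{thm-regular}
Let $\beta>5$ and $s>\frac52$, and suppose that zero is a regular point. Then
\begin{equation*}
R(\kappa)=F_0+\kappa F_1+\cO(\kappa^2)\quad\text{in $\B(-1,s;1,-s)$},
\end{equation*}
where
\begin{equation*}
F_0=(I+G_0W)^{-1}G_0,\qquad F_1=(I+G_0W)^{-1}G_1(I+WG_0)^{-1}.
\end{equation*}
Moreover, $F_0\in\B(-1,t;1,-t)$ for $t>1$, and $F_1\in\B(-1,t;1,-t)$ for $t>\frac32$.
\end{thm}

\begin{proof}
We may assume $s,t<\beta/2$. By Lemma~\ref{lem-T}(1) and the Fredholm alternative, $T(0)$ is invertible on $H^{1,-t}$ for $t>1$. Then $I+WG_0$ has the inverse $I-WT(0)^{-1}G_0$ on $H^{-1,t}$, and the mapping properties follow from Lemma~\ref{lem-free}. The Neumann series gives $T(\kappa)^{-1}=T(0)^{-1}-\kappa T(0)^{-1}G_1WT(0)^{-1}+\cO(\kappa^2)$ on $H^{1,-s}$. It remains to multiply on the right by $R_0(\kappa)=G_0+\kappa G_1+\cO(\kappa^2)$.
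\end{proof}

For the exceptional cases we need one more definition. Regard the standard basis vectors $e_1,\dots,e_n$ of $\C^n$ as constant functions. They lie in $H^{1,-\beta/2}$, so
\begin{equation*}
qu=-\frac{1}{\sqrt{4\pi}}\sum_{k=1}^n\ip{e_k}{Wu}\,e_k
\end{equation*}
defines a bounded map $q\colon H^{1,-\beta/2}\to\C^n$. The kernel of $G_1$ is $-1/(4\pi)$. Hence $G_1Wu$ is the constant function $qu/\sqrt{4\pi}$, and
\begin{equation}\label{qq}
WG_1W=-q^*q.
\end{equation}

\begin{thm}\label{thm-main}
Let $\beta>9$ and $s>\frac92$.
\begin{itemize}
\item[\textup{(1)}] We have $\ker H=\{u\in\nul(H)\mid qu=0\}$. Thus $r=\dim q(\nul(H))\leq n$.
\item[\textup{(2)}] Choose $u_1,\dots,u_r\in\nul(H)$ such that $qu_1,\dots,qu_r$ are orthonormal, and put
\begin{equation}\label{psi-def}
\psi_c^j=u_j+P_0WG_2Wu_j\in\nul(H).
\end{equation}
Then $R(\kappa)=\kappa^{-2}F_{-2}+\kappa^{-1}F_{-1}+\cO(1)$ in $\B(-1,s;1,-s)$, where
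\begin{equation}\label{coeff}
F_{-2}=P_0,\qquad F_{-1}=P_0WG_3WP_0+\sum_{j=1}^r\ket{\psi_c^j}\bra{\psi_c^j}.
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
We may assume $s<\beta/2$, so that Proposition~\ref{prop-exist} applies. Let $u\in\nul(H)$. Then $T(0)u=0$. By \eqref{res-eq}, \eqref{exist} and Lemma~\ref{lem-free}, the identity $u=T(\kappa)^{-1}T(\kappa)u$ in $H^{1,-s}$ reads
\begin{equation}\label{key}
u=-\bigl(\kappa^{-2}P_0W+\kappa^{-1}FW+\cO(1)\bigr)\bigl(\kappa G_1Wu+\kappa^2G_2Wu+\kappa^3G_3Wu+\cO(\kappa^4)\bigr).
\end{equation}
Comparing the coefficients of $\kappa^{-1}$ and $\kappa^0$, and using \eqref{qq}, we get
\begin{align}
P_0q^*qu&=0,\label{c-1}\\
u+P_0WG_2Wu&=Fq^*qu.\label{c0}
\end{align}
If $u\in\ker H$, then pairing \eqref{c-1} with $u$ gives $\abs{qu}^2=0$. If $qu=0$, then \eqref{c0} gives $u\in\ran P_0$. This proves (1), and hence $G_1WP_0=0$.

For $u\in\ker H$ the second factor in \eqref{key} is therefore $\cO(\kappa^2)$, and we may also compare the coefficients of $\kappa^1$. This gives $FWG_2WP_0=-P_0WG_3WP_0$. Taking adjoints,
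\begin{equation}\label{c1}
P_0WG_2WF=-P_0WG_3WP_0.
\end{equation}

The coefficient of $\kappa^{-1}$ in $T(\kappa)R(\kappa)=R_0(\kappa)$ gives $T(0)F=-G_1WP_0=0$, so $\ran F\subset\nul(H)$. We can thus take $u=Ff$ in \eqref{c0}, for any $f\in H^{-1,s}$. In view of \eqref{c1} the result is
\begin{equation*}
F=P_0WG_3WP_0+Fq^*qF.
\end{equation*}
The range of $qF$ lies in $q(\nul(H))$, where $\sum_j\ket{qu_j}\bra{qu_j}$ acts as the identity. Hence
\begin{equation*}
Fq^*qF=\sum_{j=1}^r\ket{Fq^*qu_j}\bra{Fq^*qu_j}.
\end{equation*}
Since $Fq^*qu_j=\psi_c^j$ by \eqref{c0}, this proves (2).
\end{proof}

For $n=1$ we obtain \cite[Theorem~5.4]{JKo}.

\begin{cor}\label{cor-scalar}
Let $n=1$, $\beta>9$ and $s>\frac92$. Then $r\leq1$. If $r=1$, take $u\in\nul(H)$ with $qu=1$ and put $\psi_c=u+P_0WG_2Wu$. At an exceptional point the expansion of Theorem~\ref{thm-main} holds with
\begin{alignat*}{3}
F_{-2}&=0,&\qquad F_{-1}&=\ket{\psi_c}\bra{\psi_c}&\qquad&\text{(first kind)},\\
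F_{-2}&=P_0,& F_{-1}&=P_0WG_3WP_0&&\text{(second kind)},\\
F_{-2}&=P_0,& F_{-1}&=\ket{\psi_c}\bra{\psi_c}+P_0WG_3WP_0&&\text{(third kind)}.
\end{alignat*}
\end{cor}

\begin{rem}
On $\ker H$, equation \eqref{c0} says that $P_0WG_2WP_0=-P_0$, which is the identity from \cite[Lemma~2.6]{JK} mentioned in the introduction. Also, since $qP_0=0$, only the term $x\cdot y/(12\pi)$ of the kernel of $G_3$ contributes to $P_0WG_3WP_0$. This operator is therefore non-negative and has rank at most $3n$.
\end{rem}

\section{The Pauli operator}
\label{sec-pauli}

Let $B$ and $A$ be as in Remark~\ref{rem-gauge}, let $V$ be a real function with $\abs{V(x)}\lesssim\x^{-\beta}$, and let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. On $L^2(\R^3;\C^2)$ consider
\begin{equation*}
H_P=\bigl(\sigma\cdot(P-A)\bigr)^2+V=(P-A)^2-\sigma\cdot B+V=-\Delta+W_P.
\end{equation*}
The spin term is written with the opposite sign in \cite{JKo}, which makes no difference below. The next statement contains \cite[Theorems~6.3 and~6.5]{JKo}.

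\begin{thm}\label{thm-pauli}
Theorems~\ref{thm-regular} and~\ref{thm-main} hold with $H_P$ and $W_P$ in place of $H$ and $W$. In particular, if $\beta>9$ and $s>\frac92$, then $r\in\{0,1,2\}$, and in $\B(-1,s;1,-s)$
\begin{equation*}
(H_P+\kappa^2)^{-1}=\kappa^{-2}P_0+\kappa^{-1}\Bigl(P_0W_PG_3W_PP_0+\sum_{j=1}^r\ket{\psi_c^j}\bra{\psi_c^j}\Bigr)+\cO(1).
\end{equation*}
At an exceptional point of the first kind $P_0=0$, and at one of the second kind the sum is empty.
\end{thm}

\begin{proof}
The Hermitian matrices $V\pm\sigma\cdot B$ satisfy Assumption~\ref{ass} with $n=2$.
\end{proof}

\section{General perturbations}
\label{sec-general}

The proofs use no property of $W$ other than Lemma~\ref{lem-W}. Theorems~\ref{thm-regular} and~\ref{thm-main} therefore hold for the form sum $-\Delta+W$ whenever $W=W^*$ is compact from $H^{1,-\beta/2}$ to $H^{-1,\beta/2}$. This includes the non-local perturbations considered in \cite[Section~7]{JKo}.

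\appendix

\section{Comparison with the factored formulation}
\label{appA}

In \cite{JKo} the threshold types and the resonance functions are defined through a factorization $W=w^*\U w$. Here $w$ maps $H^{1,-\beta/2}$ boundedly into a Hilbert space $\K$, and $\U=\U^*=\U^{-1}$. We check that those definitions agree with ours. Let $S$ be the orthogonal projection onto the kernel of $M_0=\U+wG_0w^*$, let $m=SwG_1w^*S$ on $S\K$, and let $S_1$ be the orthogonal projection onto $\ker m$.

If $T(0)u=0$ and $f=\U wu$, then $M_0f=wT(0)u=0$ and $u=-G_0w^*f$. Conversely, if $M_0f=0$ and $u=-G_0w^*f$, then $\U wu=f$, hence $Wu=w^*f$ and $T(0)u=0$. Thus $u\leftrightarrow f$ is a linear bijection between $\nul(H)$ and $S\K$, and zero is regular exactly when $S=0$.

Now let $\beta>9$. If $u\leftrightarrow f$ and $u'\leftrightarrow f'$, then \eqref{qq} gives
\begin{equation}\label{m-form}
-\ip{f}{mf'}=\ip{qu}{qu'}.
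\end{equation}
By Theorem~\ref{thm-main}(1) it follows that $\rank S_1=\dim\ker H$ and $\rank S-\rank S_1=r$. So the two classifications coincide.

If $r=1$, take $u\leftrightarrow f$ with $qu\neq0$ and choose $u_1=u/\abs{qu}$. Then \eqref{psi-def} becomes
\begin{equation*}
\psi_c^1=\sqrt{4\pi}\,\Bigl(\sum_{k=1}^n\abs{\ip{f}{we_k}}^2\Bigr)^{-1/2}\bigl(P_0WG_2w^*f-G_0w^*f\bigr).
\end{equation*}
This is the function $\psi_c$ of \cite{JKo}, up to a factor of modulus one, which does not affect \eqref{coeff}. For $n=2$ the pairings with a constant function in \cite[Section~6]{JKo} have to be read componentwise, as they are in the proofs of Lemmas~6.1 and~6.2 there.

If $r=2$, diagonalize $-m=\ket{g_1}\bra{g_1}+\ket{g_2}\bra{g_2}$ with $g_1\perp g_2$. By \eqref{m-form}, the solutions $u_j\leftrightarrow g_j/\norm{g_j}^2$ have orthonormal images under $q$, and \eqref{psi-def} becomes
\begin{equation*}
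\psi_c^j=\norm{g_j}^{-2}\bigl(P_0WG_2w^*g_j-G_0w^*g_j\bigr),\quad j=1,2.
\end{equation*}
These are the formulas of \cite[Appendix~A]{JKo}. The two vectors are introduced there by writing the inverse of $m$ on $(S-S_1)\K$, rather than $-m$, as $\ket{g_1}\bra{g_1}+\ket{g_2}\bra{g_2}$. Since $m\leq0$, this cannot hold literally, and the vectors should be chosen as above.

\end{document}
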